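\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TV}{\mathrm{TV}}
\newcommand{\NB}{\mathrm{NB}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\eps}{\varepsilon}

\title{Long-range expanders: optimal hypotheses and sharp windows for cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Altschuler recently proved cutoff, with a Gaussian profile, on $d$-regular graphs in which every set grows at the rate of the tree, up to a constant factor $c$, at all radii. We determine how much of this growth is needed and how accurately it controls mixing. Suppose that growth is known only up to radius $r$, allow $c$ to tend to zero, and put $m=c\min\{r,\log_{d-1}n\}$. Once $m$ exceeds a constant, the mixing time of the lazy walk is within $O(\log n\cdot\log m/m)$ of a lower bound valid for all $d$-regular graphs. We construct expanders that attain this error for every $r$ and every small $c$. In particular, $m\to\infty$ implies cutoff, $m\gg\sqrt{\log n}\,\log\log n$ implies the Gaussian profile, and both thresholds are sharp.

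On every nonbipartite Ramanujan graph we reduce the error to $O(1)$. This determines the mixing time of simple random walk up to an additive constant. It also shows that the nonbacktracking walk has a bounded cutoff window, which Nestoridi and Sarnak proved under the assumption of logarithmic girth. On long-range expanders that window can have order $\log\log n$, so random walks do distinguish the two classes.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $d\ge3$ and put $q=d-1$. Unless stated otherwise, $G=(V,E)$ is a connected simple $d$-regular graph on $n$ vertices, with adjacency matrix $A$ and uniform measure $\pi$. The eigenvalues of $P=A/d$ are $1=\lambda_1>\lambda_2\ge\cdots\ge\lambda_n$, and $G$ is an \emph{absolute $\gamma$-expander} if $|\lambda_i|\le1-\gamma$ for all $i\ge2$. We write
\[
 L=\log_qn,\qquad \eta=1+\lambda_n .
\]
The set of vertices within distance $t$ of $S$ is $B(S,t)$; note that $|B(x,t)|\le3q^t$. The letters $C$ and $\delta$ denote large and small positive constants that depend only on $d$ and on any subscripts. They may change from line to line.

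\begin{definition}[Expansion up to radius $r$]\label{def:exp}
Let $c\in(0,1]$ and $r\in\mathbb N\cup\{\infty\}$. We call $G$ a \emph{$(c,r)$-expander} if
\begin{equation}\label{eq:growth}
 |B(S,t)|\ge\min\left\{\frac{3n}4,\;c|S|q^t\right\}
 \qquad\text{for all $S\subseteq V$ and all integers $0\le t\le r$.}
\end{equation}
\end{definition}

The case $r=\infty$, with $c$ independent of $n$, is the \emph{long-range expansion} (LRE) of \cite{ADTT,Alt}. Here both $c$ and $r$ may depend on $n$.

\begin{definition}[Mixing times]
The simple and lazy walks have transition matrices $P$ and $P_{\mathrm L}=(I+P)/2$. For either walk, $\Delta(t)$ is the total variation distance from $\pi$ at time $t$, maximized over the starting vertex. The nonbacktracking random walk (NBRW) is denoted by $(Y_j)$. Its law at time $j$, started from $x$, is $K_j(x,\cdot)$, and $\Delta_\NB(j)=\max_x\|K_j(x,\cdot)-\pi\|_\TV$. We write $t_\mix(\eps)$ and $t^\NB_\mix(\eps)$ for the first times from which $\Delta$ and $\Delta_\NB$ remain at most $\eps$. A sequence of walks has \emph{cutoff} at $t_n$ if $t_\mix(\eps)/t_n\to1$ for every fixed $\eps\in(0,1)$.
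\end{definition}

The simple and lazy walks will be treated together. Their radial speed and variance on the $d$-regular tree are
\[
 v=\frac{d-2}d,\quad\sigma^2=1-v^2\quad\text{(simple)},
 \qquad
 v=\frac{d-2}{2d},\quad\sigma^2=\frac12-v^2\quad\text{(lazy)}.
\]
Set $\tau=\sigma v^{-3/2}$, and let $\Phi$ be the standard normal distribution function. Our starting point is the following theorem of Altschuler. He also showed that Ramanujan graphs satisfy LRE, so it extends the theorem of Lubetzky and Peres \cite{LP} for those graphs.

\begin{theorem}[Cutoff from LRE \cite{Alt}]\label{thm:alt}
Fix $c>0$ and $\eps\in(0,1)$. On any sequence of $(c,\infty)$-expanders, the lazy walk satisfies
\begin{equation}\label{eq:gauss}
 t_\mix(\eps)=\frac Lv-\tau\,\Phi^{-1}(\eps)\sqrt L+o(\sqrt L).
\end{equation}
So does the simple walk, provided $\eta$ is bounded away from zero.
\end{theorem}

This leaves open whether growth is needed at all radii, whether $c$ must be constant, and how large the error in \eqref{eq:gauss} really is. A single quantity answers all three questions.

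\subsection{Cutoff from growth}
For a $(c,r)$-expander, define
\begin{equation}\label{eq:W}
 m=c\min\{r,L\},\qquad W=\frac{\log m}m\,L .
\end{equation}
Mixing times will be measured from
\begin{equation}\label{eq:tstar}
 t_*(\eps)=\frac{L_*}v-\tau\,\Phi^{-1}(\eps)\sqrt L,
 \qquad L_*=L-\tfrac12\log_qL .
\end{equation}
In all statements, $\eps\in(0,1)$ is fixed and the number of vertices is sufficiently large in terms of $d$ and $\eps$.

\begin{theorem}[Main result I: mixing from growth]\label{thm:upper}
There is a constant $m_d$ such that, on every $(c,r)$-expander with $m\ge m_d$, the lazy walk satisfies
\begin{equation}\label{eq:main}
 t_*(\eps)-C_\eps\le t_\mix(\eps)\le t_*(\eps)+C_\eps W .
\end{equation}
The simple walk satisfies \eqref{eq:main} with $W+1/\eta$ in place of $W$, and
\begin{equation}\label{eq:mainNB}
 L-C_\eps\le t^\NB_\mix(\eps)\le L+C_\eps(W+1/\eta).
\end{equation}
The lower bounds hold on every $d$-regular graph.
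\end{theorem}

\begin{corollary}\label{cor:cutoff}
Consider the lazy walk on a sequence of $(c_n,r_n)$-expanders.
\begin{enumerate}
\item If $m\to\infty$, there is cutoff at $L/v$.
\item If $m/(\sqrt L\log L)\to\infty$, the Gaussian profile \eqref{eq:gauss} holds.
\item Under the hypothesis of Theorem~\ref{thm:alt}, the error in \eqref{eq:gauss} is $O(\log\log n)$.
\end{enumerate}
The same conclusions hold for the simple walk if $1/\eta$ is $o(L)$, $o(\sqrt L)$ and $O(\log L)$, respectively.
\end{corollary}

For constant $c$, therefore, growth up to any diverging radius suffices for cutoff. For $r=\infty$, it suffices that $c\log n\to\infty$, and no uniform spectral gap is assumed. The condition on $\eta$ in the first case is necessary, because $\Delta(t)\ge|\lambda_n|^t/2$ for the simple walk.

\begin{remark}[Weakly Ramanujan graphs]
If the nontrivial eigenvalues of $A$ have modulus at most $2\sqrt q\cosh\beta$, the Chebyshev computation in \cite[Section~2.1]{Alt} shows that $G$ is a $(\delta,\lfloor1/\beta\rfloor)$-expander. Hence Corollary~\ref{cor:cutoff} also contains cutoff for nonbipartite weakly Ramanujan sequences \cite{LP,Oza}, which is the case $\beta\to0$.
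\end{remark}

\subsection{Ramanujan graphs}
Recall that a nonbipartite graph is Ramanujan if $|\lambda_i|\le2\sqrt q/d$ for all $i\ge2$. On such graphs, Lubetzky and Peres \cite{LP} proved that the NBRW mixes by time $L+3\log_q\log n$. A window of bounded length was obtained by Lubetzky and Sly \cite{LS} for random regular graphs, and by Nestoridi and Sarnak \cite{NS} for Ramanujan graphs of logarithmic girth. The latter paper records the general case as unresolved. We remove the girth assumption.

\begin{theorem}[Main result II: bounded window]\label{thm:ram}
Let $G$ be a nonbipartite Ramanujan graph. For all $x\in V$, $j\ge1$ and $1\le p<2$,
\begin{equation}\label{eq:Lp}
 \|nK_j(x,\cdot)-1\|_{L^p(\pi)}\le\frac C{2-p}\left(\frac n{q^j}\right)^{1-1/p}.
\end{equation}
Consequently $t^\NB_\mix(\eps)=L+O_\eps(1)$. Moreover, both the simple and the lazy walk satisfy
\[
 t_\mix(\eps)=t_*(\eps)+O_\eps(1).
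\]
\end{theorem}

In particular, the correction $\frac12\log_qL$ in \eqref{eq:tstar} is the true third term of the mixing time. It resembles Strassen's third-order term in source coding \cite{Str}.

\subsection{Optimality}
One might hope that Theorem~\ref{thm:ram} extends to long-range expanders, as the Gaussian profile does. It does not, and in fact $W$ has the correct order throughout.

\begin{theorem}[Main result III: matching examples]\label{thm:lower}
There are $c_d,m_d,\gamma_d>0$ with the following property. Let $N$ be large, and let $c\le c_d$ and $r\in\mathbb N\cup\{\infty\}$ satisfy $c\min\{r,\log_qN\}\ge m_d$. Then some absolute $\gamma_d$-expander on $n\in[N,2N]$ vertices is a $(c,r)$-expander and satisfies, for fixed $\eps<1/2$,
\[
 t^\NB_\mix(\eps)\ge L+\delta_\eps W,
 \qquad
 t_\mix(\eps)\ge t_*(\eps)+\delta_\eps W .
\]
The second bound holds for both the simple and the lazy walk. If $r=\infty$ and $c\log_qN$ is held fixed as $N\to\infty$, then neither of these two walks has cutoff, at any location.
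\end{theorem}

Thus none of the three parts of Corollary~\ref{cor:cutoff} can be improved. For fixed $c\le c_d$ and $r=\infty$, we obtain long-range expanders whose nonbacktracking window has order exactly $\log\log n$.

\begin{remark}[What remains open]
Our examples are not vertex-transitive. We neither prove nor disprove Peres's conjecture that all vertex-transitive expanders have cutoff (see \cite[Section~1.1]{LP}). We also do not know whether vertex-transitive long-range expanders have a bounded nonbacktracking window.
\end{remark}

\subsection*{AI disclosure}
The results, proofs and text of this article were produced by an AI system.

\section{From growth to nonbacktracking mixing}\label{sec:upper}

Altschuler \cite{Alt}, inspired by Ozawa's entropic method \cite{Oza}, follows the NBRW along a forest of shortest paths and restarts it from a uniform law whenever it leaves the forest. We keep this inductive scheme. His restarts take place on sets of oriented edges, however, and his transfer of \eqref{eq:growth} to oriented edges loses a power of $c$. We use a different decomposition, which restarts the walk on sets of \emph{vertices}. We also estimate hitting times of large sets in place of entropy, in the spirit of \cite{BHP,Her}.

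\subsection{Restarting at collisions}
Fix a target set $T\subseteq V$. For nonempty $S\subseteq V$, let $\psi_T(S,j)$ be the probability that the NBRW from a uniform vertex of $S$ avoids $T$ at times $0,\dots,j$.

Define sets $E_t$ of oriented edges as follows. The set $E_1$ consists of all edges whose initial vertex is in $S\setminus T$. Let $\mu_t(y)$ be the number of edges of $E_t$ ending at $y$, and put
\[
 E_{t+1}=\{(y,z):\ y\sim z,\ y\notin T,\ \mu_t(y)\ge1,\ (z,y)\notin E_t\}.
\]
Apart from the absorption in $T$, this is the rule known in distributed computing as \emph{amnesiac flooding} \cite{HT}. For $t\ge1$ and $1\le i\le q$, set $S_{t,i}=\{y\notin T:\mu_t(y)>i\}$ and
\[
 \beta_{t,i}=\frac{|S_{t,i}|}{|S|q^t},\qquad
 \varphi_t=\frac{|E_t|}{|S|dq^{t-1}},\qquad
 \alpha_t=\frac{\sum_{y\in T}\mu_t(y)}{|S|dq^{t-1}},\qquad
 \alpha_0=\frac{|S\cap T|}{|S|}.
\]
Empty sets $S_{t,i}$ are omitted from all sums.

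\begin{lemma}\label{lem:flood}
For every $j\ge1$,
\begin{align}
 \psi_T(S,j)&=\varphi_j-\alpha_j+\sum_{1\le t<j}\sum_i\beta_{t,i}\,\psi_T(S_{t,i},j-t),\label{eq:renewal}\\
 1&=\varphi_j+\sum_{0\le t<j}\alpha_t+\sum_{1\le t<j}\sum_i\beta_{t,i}.\label{eq:mass}
\end{align}
Moreover, if $y_0,\dots,y_t$ is a shortest path from $S$ to $y_t$ and $y_0,\dots,y_{t-1}\notin T$, then $(y_{t-1},y_t)\in E_t$.
\end{lemma}

\begin{proof}
Suppose that $\mu\ge1$ edges of $E_t$ end at $y\notin T$. An edge $(y,z)$ is a nonbacktracking continuation of $\mu-1$ of them if $(z,y)\in E_t$, and of all $\mu$ otherwise. The multiset of continuations therefore consists of $\mu-1$ copies of \emph{all} $d$ edges out of $y$, together with the edges of $E_{t+1}$ out of $y$. Counting this multiset gives $\varphi_t-\alpha_t=\varphi_{t+1}+\sum_i\beta_{t,i}$. Since $\varphi_1=1-\alpha_0$, we get \eqref{eq:mass}.

Let $N_t$ count the nonbacktracking paths of length $j-t+1$ whose first edge is in $E_t$ and which avoid $T$. The same description of the continuations gives, for $t<j$,
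\[
 N_t=N_{t+1}+\sum_i|S_{t,i}|\,dq^{j-t-1}\,\psi_T(S_{t,i},j-t).
\]
Sum over $t$ and divide by $|S|dq^{j-1}$ to obtain \eqref{eq:renewal}.

The last assertion follows by induction on $t$. Every edge of $E_t$ starts within distance $t-1$ of $S$, so along a shortest path $(y_{t+1},y_t)\notin E_t$.
\end{proof}

\subsection{From set growth to hitting times}
By growth, a fraction of order $c$ of the walk either hits $T$ or travels for time $r/2$ without a restart. The next estimate balances this gain against the number of possible restart times.

\begin{proposition}[Hitting large sets]\label{prop:hit}
Let $G$ be a $(c,r)$-expander with $r<\infty$ and $M:=cr\ge12$. Put
\[
 \theta=\frac c{48d\log M},\qquad \nu=\frac4{\theta r}=\frac{192d\log M}M .
\]
If $|T|\ge n/2$, then for all nonempty $S$ and all $j\ge0$,
\begin{equation}\label{eq:hit}
 \psi_T(S,j)\le\left(\frac n{c|S|q^{(1-\nu)j}}\right)^{\theta}.
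\end{equation}
\end{proposition}

\begin{proof}
We use induction on $j$, for all $S$ at once. Denote the right-hand side by $\Psi$. If $c|S|q^j\le n$, in particular if $j=0$, then $\Psi\ge1$. So assume that $c|S|q^j>n$.

Put $b_{t,i}=\beta_{t,i}$ for $t<j$, and $b_{j,i}=(\varphi_j-\alpha_j)/q$. Since $|S_{t,i}|=b_{t,i}|S|q^t$ for $t<j$, the induction hypothesis gives
\[
 \psi_T(S_{t,i},j-t)\le\Psi\,b_{t,i}^{-\theta}q^{-\nu\theta t}.
\]
Also $|E_j|\le dn$, so $b_{j,i}\le n/(|S|q^j)$ and hence $b_{j,i}^\theta\le\Psi q^{-\nu\theta j}$. Lemma~\ref{lem:flood} now yields
\begin{equation}\label{eq:step}
 \psi_T(S,j)\le\Psi\sum_{t,i}b_{t,i}^{1-\theta}q^{-\nu\theta t},
 \qquad
 \sum_{t,i}b_{t,i}=1-\sum_{0\le t\le j}\alpha_t ,
\end{equation}
where $1\le t\le j$ and $1\le i\le q$ in the sums over $t,i$. We claim that
\begin{equation}\label{eq:early}
 \sum_{t<r/2}\sum_ib_{t,i}\le1-\chi,\qquad \chi=\frac c{12d}.
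\end{equation}
Let $R\ge0$ be the least integer with $c|S|q^R\ge3n/4$. Then $R\le j$ and $c|S|q^R\le qn$.

Suppose first that $R\le r$, so that $|T\cap B(S,R)|\ge n/4$. For each vertex of this intersection, choose a shortest path to it from $S$ and mark the first vertex of the path that lies in $T$. By Lemma~\ref{lem:flood}, a marked vertex at distance $t$ from $S$ contributes at least $q^{1-t}/(d|S|)$ to $\alpha_t$. It is marked at most $3q^{R-t}$ times. Hence
\[
 \sum_{t\le R}\alpha_t\ge\frac q{d|S|}\cdot\frac{n/4}{3q^R}\ge\chi ,
\]
and \eqref{eq:early} follows from the identity in \eqref{eq:step}.

Suppose next that $R>r$, so that $j>r$ and $|B(S,r)|\ge c|S|q^r$. Let $h=\lceil r/2\rceil$. Since $cq^{r/2}\ge M/2\ge6$, at least $c|S|q^r/2$ vertices have distance between $h$ and $r$ from $S$. On a shortest path to each of them, mark the first vertex that lies in $T$ or is at distance $h$. The same count gives
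\[
 \varphi_h+\sum_{t<h}\alpha_t\ge\frac q{d|S|}\cdot\frac{c|S|q^r/2}{3q^r}\ge\chi ,
\]
and \eqref{eq:early} follows from \eqref{eq:mass} at time $h$.

For $t\ge r/2$ we have $q^{-\nu\theta t/2}\le1/2$. So \eqref{eq:early} implies $\sum b_{t,i}q^{-\nu\theta t/2}\le1-\chi/2$. In addition, $\sum_{t,i}q^{-\nu t/2}\le3q/\nu\le M$. By H\"older's inequality and $\theta\le1/2$,
\[
 \sum_{t,i}b_{t,i}^{1-\theta}q^{-\nu\theta t}
 \le\Bigl(\sum_{t,i}b_{t,i}q^{-\nu\theta t/2}\Bigr)^{1-\theta}
    \Bigl(\sum_{t,i}q^{-\nu t/2}\Bigr)^{\theta}
 \le e^{-\chi/4}M^\theta=1 .
\]
Together with \eqref{eq:step}, this closes the induction.
\end{proof}

\subsection{From hitting times to mixing}
Define polynomials by $U_{-1}=0$, $U_0=1$ and $U_{k+1}(z)=zU_k(z)-qU_{k-1}(z)$. These are rescaled Chebyshev polynomials of the second kind. By induction on $k$, the sum of a function $f$ over the endpoints of the $q^k$ nonbacktracking $k$-step continuations of an edge $(y,z)$ is
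\begin{equation}\label{eq:cone}
 (U_k(A)f)(z)-(U_{k-1}(A)f)(y).
\end{equation}
Summing over the edges out of a vertex gives the familiar formula
\begin{equation}\label{eq:Kj}
 dq^{j-1}K_j=U_j(A)-U_{j-2}(A)\qquad(j\ge1).
\end{equation}

Let $\psi(j)$ be the maximum of $\psi_T(\{x\},j)$ over $x\in V$ and $|T|\ge n/2$. For the lazy walk we also need
\[
 \widetilde\Delta_\NB(j)=\max_x\|(K_jP_{\mathrm L}^2)(x,\cdot)-\pi\|_\TV .
\]
The next lemma adapts the maximal-function argument of Basu, Hermon and Peres \cite{BHP} to the NBRW.

\begin{lemma}\label{lem:hitmix}
Let $0<\gamma\le1$, and let $j>s\ge1/\gamma$ be integers. If $G$ is an absolute $\gamma$-expander, then
\[
 \Delta_\NB(j)\le\psi(j-s-1)+Ce^{-\gamma s/5}.
\]
If only $\lambda_2\le1-\gamma$, then $\widetilde\Delta_\NB(j)\le\psi(j-s-1)+Ce^{-\gamma s/5}+Cs^{-2}$.
\end{lemma}

\begin{proof}
For $\lambda\in[-1,1]$, write
\[
 u_k(\lambda):=q^{-k}U_k(d\lambda)=\sum_{i=0}^ka^{k-i}b^i,
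 \qquad a+b=\frac{d\lambda}q,\quad ab=\frac1q,\quad |b|\le|a| .
\]
If $|a|\le3/4$, then $|u_k|\le C(4/5)^k$. Otherwise $a$ is real, $|u_k|\le C|a|^k$, and $d(1-|\lambda|)=(1-|a|)(q-1/|a|)$. In this case $\zeta:=1-|a|\ge1-|\lambda|$. The identity $u_{k+2}-u_k=(a^2-1)u_k+(a+b)b^{k+1}$ then gives
\begin{equation}\label{eq:variation}
 |u_{k+2}(\lambda)-u_k(\lambda)|\le C\zeta e^{-k\zeta}+C(4/5)^k .
\end{equation}

Let $0\le f\le1$, and define $g=\sup_{k\ge s}|u_k(P)(f-\pi f)|$. Since $u_k(\lambda)\to0$ for $|\lambda|<1$, we have pointwise
\[
 g\le\sum_{k\ge s}\bigl|(u_{k+2}-u_k)(P)(f-\pi f)\bigr| .
\]
If $\zeta\ge\gamma$ and $k\ge1/\gamma$, then $\zeta e^{-k\zeta}\le\gamma e^{-k\gamma}$. Hence \eqref{eq:variation} gives $\|g\|_{L^2(\pi)}\le Ce^{-\gamma s/5}$.

Let $T$ be the set of vertices $z$ such that $g\le\sqrt{2(d+1)}\,\|g\|_{L^2(\pi)}$ on $B(z,1)$. By Chebyshev's inequality, $|T|\ge n/2$. Suppose that the walk hits $T$ by time $j-s-1$, and condition on its path up to the first hit. By \eqref{eq:cone}, the conditional expectation of $f(Y_j)$ is within $C\|g\|_{L^2(\pi)}$ of $\pi f$. For a hit at time zero, average \eqref{eq:cone} over the edges into the starting vertex. This proves the first claim.

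For the second, replace $f$ by $P_{\mathrm L}^2f$. This removes the eigenvalue $-1$, if present. At any $\lambda<0$ it multiplies \eqref{eq:variation} by $(1+\lambda)^2/4\le\zeta^2$, and $\zeta^3e^{-k\zeta}\le Ck^{-3}$. Summing over $k\ge s$ produces the extra term $Cs^{-2}$.
\end{proof}

\begin{proposition}\label{prop:NB}
If $G$ is a $(c,r)$-expander with $m\ge m_d$, then for all integers $j>L$,
\[
 \Delta_\NB(j)\le C\exp\left(-\frac{j-L}{C(W+1/\eta)}\right),
 \qquad
 \widetilde\Delta_\NB(j)\le C\exp\left(-\frac{j-L}{CW}\right)+\frac C{(j-L)^2}.
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:hit} with radius $\min\{r,\lfloor L\rfloor\}$, so that $m-1\le M\le m$. For large $m_d$ we have $\nu\le1/2$, $\nu L\le CW$, $\theta\ge1/(CW)$ and $c^{-\theta}\le e$. When $j-L\ge4\nu L$, we have $(1-\nu)j-L\ge(j-L)/4$, so \eqref{eq:hit} gives
\[
 \psi(j)\le C\exp\left(-\frac{j-L}{CW}\right).
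\]
After enlarging $C$, this holds for smaller $j$ as well.

By Lemma~\ref{lem:gap} in the appendix, $1-\lambda_2\ge\delta c\ge\delta/W$. Now use Lemma~\ref{lem:hitmix} with $s=\lfloor(j-L)/2\rfloor$, taking $\gamma=\min\{\delta/W,\eta\}$ for the first bound and $\gamma=\delta/W$ for the second. If $s<1/\gamma$, the bounds are trivial.
\end{proof}

Since $\Delta_\NB(j)\ge1-3q^j/n$ on every graph, this proves \eqref{eq:mainNB}.

\section{Mixing times}

This section proves Theorem~\ref{thm:ram} and completes the proof of Theorem~\ref{thm:upper}.

\subsection{A bounded window on Ramanujan graphs}
At the ends of the interval $[-2\sqrt q,2\sqrt q]$, the polynomial $U_j$ has size $(j+1)q^{j/2}$. The factor $j+1$ causes the $\log\log n$ window in \cite{LP}, and girth is used in \cite{NS} to limit the spectral mass near these points. Chebyshev polynomials of the first kind have no such factor, which is why they yield sharp bounds on distances \cite{NS,Alt}. We expand $U_j$ in these polynomials. In $\ell^2$ all the terms obey the same bound, but in $\ell^p$ with $p<2$ the bounds decrease geometrically.

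\begin{proof}[Proof of \eqref{eq:Lp}]
Put $F_0=1$ and $F_j=U_j-qU_{j-2}$ for $j\ge1$. Then
\begin{equation}\label{eq:F}
 F_j(2\sqrt q\cos\vartheta)=2q^{j/2}\cos(j\vartheta)\quad(j\ge1),
 \qquad
 U_j=\sum_{0\le i\le j/2}q^iF_{j-2i}.
\end{equation}
Let $\Pi$ be the orthogonal projection onto functions of mean zero. The Ramanujan condition gives $\|F_j(A)\Pi\|_{2\to2}\le2q^{j/2}$. By \eqref{eq:Kj}, the symmetric matrix $U_j(A)$ has nonnegative entries. Its row sums are $U_j(d)=1+q+\dots+q^j\le2q^j$, so $\|F_j(A)\Pi\|_{1\to1}\le6q^j$. The Riesz--Thorin theorem gives $\|F_j(A)\Pi\|_{p\to p}\le6q^{j/p}$, and therefore
\[
 \|U_j(A)\Pi\|_{p\to p}\le6q^{j/p}\sum_{i\ge0}q^{-(2/p-1)i}\le\frac C{2-p}\,q^{j/p}.
\]
Apply this to $\mathbf1_{\{x\}}$ and use \eqref{eq:Kj}.
\end{proof}

For $j=L+s$ with $s\ge2$, the choice $1/p=1/2+1/s$ gives $\Delta_\NB(j)\le Csq^{-s/2}$. Thus $t^\NB_\mix(\eps)=L+O_\eps(1)$.

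\begin{remark}[Oriented edges]
The bound also holds for the chain on oriented edges studied in \cite{LP}. By \eqref{eq:cone}, it holds for the vertex law $\kappa_j$ of a walk started from an edge. The edge laws satisfy $q\mu_{j+1}(y,z)=\kappa_j(y)-\mu_j(z,y)$. Hence the $L^p$ error of $\mu_{j+1}$ is at most $d/q$ times that of $\kappa_j$ plus $1/q$ times that of $\mu_j$, and one iterates.
\end{remark}

\subsection{The covering tree}
We use the reduction of \cite{LS,LP}. Let $R_t$ be the distance from the root of the simple or lazy walk on the $d$-regular tree. Given $R_t=j$, that walk is uniform on a sphere. So the law at time $t$ of the corresponding walk on $G$ is
\begin{equation}\label{eq:mixture}
 \sum_j\Pr(R_t=j)\,K_j(x,\cdot).
\end{equation}
We need the central limit theorem for $R_t$ with its optimal error.

\begin{lemma}\label{lem:BE}
For $t\ge1$ and real $y$,
\[
 \left|\Pr(R_t\le y)-\Phi\left(\frac{y-vt}{\sigma\sqrt t}\right)\right|\le\frac C{\sqrt t}.
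\]
In particular, $\Pr(R_t=j)\le C/\sqrt t$ for every $j$.
\end{lemma}

\begin{proof}
Write $R_{t+1}=|R_t+\xi_{t+1}|$, with independent increments $\xi_t\in\{-1,0,1\}$ of mean $v$ and variance $\sigma^2$. Let $S_t$ be their partial sums and $M_t=-\min_{u\le t}S_u$. Then $S_t\le R_t\le S_t+M_t+1$. The Berry--Esseen theorem proves both claims for $S_t$, so it remains to bound $\Pr(S_t\le y<R_t)$ for integer $y$.

On this event there is $k\ge0$ with $S_t=y-k$ and $M_t\ge k$. Outside an event of probability $Ce^{-t/C}$, the sums are positive after time $t/2$, so $-k$ must be hit by time $t/2$. The probability of ever hitting $-k$ is $q^{-k}$. Given a hit by time $t/2$, the probability that $S_t=y-k$ is at most $C/\sqrt t$. Summing over $k$ finishes the proof.
\end{proof}

Substituting \eqref{eq:tstar} in the lemma shows that, for fixed $B$ and $|u|,|w|\le B\sqrt L$, at any integer time $t=t_*(\eps)+u$,
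\begin{equation}\label{eq:radial}
 \Pr(R_t\le L_*+w)=\Phi\left(\Phi^{-1}(\eps)+\frac{w/v-u}{\tau\sqrt L}\right)+O_{\eps,B}(L^{-1/2}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
On any $d$-regular graph, $\pi(B(x,L_*))\le3/\sqrt L$. Thus $\Delta(t)\ge\Pr(R_t\le L_*)-3/\sqrt L$, and \eqref{eq:radial} gives the lower bound in \eqref{eq:main}.

Let $W'=W$ for the lazy walk and $W'=W+1/\eta$ for the simple walk. By \eqref{eq:mixture}, $\Delta(t+2)$ is at most $\mathbb E\,\widetilde\Delta_\NB(R_t)$ in the first case and $\mathbb E\,\Delta_\NB(R_t)$ in the second. Since $m\le L$, we have $W\ge\log L$. Proposition~\ref{prop:NB} and Lemma~\ref{lem:BE} therefore give
\[
 \Delta(t+2)\le\Pr(R_t\le L_*)+\frac{CW'}{\sqrt t}.
\]
By \eqref{eq:radial}, this is at most $\eps$ at $t=\lceil t_*(\eps)+C_\eps W'\rceil$, provided $C_\eps W'\le\sqrt L$.

In the remaining case $\sqrt L=O_\eps(W')$. Choose $s=O_\eps(W')$ so that the relevant bound of Proposition~\ref{prop:NB} is at most $\eps/2$ for $j\ge L+s$. By Lemma~\ref{lem:BE}, $\Pr(R_t<L+s)\le\eps/2$ at some time $t=(L+s)/v+O_\eps(\sqrt{L+s})$. This time is $t_*(\eps)+O_\eps(W')$.
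\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:ram}]
Only the upper bound on $t_\mix(\eps)$ remains. Let $t=t_*(\eps)+u$ with $0\le u\le\sqrt L$. By \eqref{eq:radial}, $\rho:=\Pr(R_t\le L_*)\ge\delta_\eps$. The function
\[
 f=\sum_{j>L_*}\Pr(R_t=j)\bigl(nK_j(x,\cdot)-1\bigr)
\]
has mean zero, and \eqref{eq:Lp} with $p=3/2$ gives
\[
 \|f\|_{L^{3/2}(\pi)}\le\frac C{\sqrt L}\sum_{j>L_*}\left(\frac n{q^j}\right)^{1/3}\le CL^{-1/3}.
\]
The density of \eqref{eq:mixture} with respect to $\pi$ is at least $1-\rho+f$. Its total variation distance from $\pi$ is thus at most
\[
 \pi\bigl[(\rho-f)_+\bigr]=\rho+\pi\bigl[(f-\rho)_+\bigr]
 \le\rho+\rho^{-1/2}\|f\|_{L^{3/2}(\pi)}^{3/2}
 \le\rho+\frac{C_\eps}{\sqrt L}.
\]
By \eqref{eq:radial}, this is at most $\eps$ once $u$ exceeds a constant.
\end{proof}

\section{Matching examples}\label{sec:lower}

Call $j-\dist(Y_0,Y_j)$ the \emph{delay} of the NBRW at time $j$. The delay never decreases, and a delayed walk is confined to a small ball. Theorem~\ref{thm:lower} will follow from the next statement.

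\begin{proposition}\label{prop:delay}
For $N,c,r$ as in Theorem~\ref{thm:lower}, some absolute $\gamma_d$-expander on $n\in[N,2N]$ vertices is a $(c,r)$-expander and has a vertex $x$ such that
\[
 \Pr\nolimits_x\bigl(\dist(x,Y_j)\le j-\delta W\bigr)\ge\tfrac12\qquad\text{for all }j\ge L/2 .
\]
\end{proposition}

For constant $c$ and $r=\infty$, this also shows that the loss of order $\log\log n$ in the entropy estimate \cite[Proposition~3.1]{Alt} cannot be reduced.

We first build a gadget that loses only a constant factor of growth, yet delays the walk by the logarithm of its height. We then connect copies of it into an infinite graph. Finally we attach a ball of that graph to a good expander. Slow regions attached to an expander were used by Lubetzky and Sly \cite{LS2} to destroy cutoff. The new difficulty is to preserve \eqref{eq:growth} for every set.

\subsection{A gadget with logarithmic delay}
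A \emph{piece} is a finite connected rooted graph with some pendant vertices, called \emph{exits}, and one dangling \emph{entry edge} at the root. All other vertices have degree $d$, counting the entry edge. For a set $S$ of non-exit vertices, define
\[
 \capa(S)=\sum_{y\text{ exit}}q^{-\dist(S,y)} .
\]
Call a family $\mathcal P$ of paths from $S$ to the exits \emph{separated} if no two of its members have both the same endpoint and the same length. Summing a geometric series at each exit gives
\begin{equation}\label{eq:separated}
 \capa(S)\ge\frac12\sum_{\gamma\in\mathcal P}q^{-|\gamma|}.
\end{equation}

\begin{proposition}[Delay gadget]\label{prop:gadget}
For every sufficiently large integer $X$ there is a piece $\mathcal G_X$ with the following properties.
\begin{enumerate}
\item[(a)] It consists of a rooted tree of height at most $q^{3X}$ and a matching of \emph{cross edges}, each joining two vertices of equal depth. No tree edge joins two endpoints of cross edges.
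\item[(b)] $\capa(S)\ge|S|/32$ for every $S$.
\item[(c)] With probability at least $\delta$, the NBRW arriving along the entry edge uses at least $\delta X$ cross edges before it reaches an exit or leaves by the entry edge.
\end{enumerate}
\end{proposition}

The idea is as follows. The walk carries an \emph{age}, which normally increases at unit rate. At age $a$ it meets cross edges at a rate proportional to $1/a$, and each of them moves the age to a random comparable value. This produces about $X$ crossings before the age reaches $q^X$. Many different histories then lead to the same exit. However, their durations are widely scattered, so a typical path is the only one of its length among those that start at no greater age.

\subsubsection*{Construction}
Let $p\ge8$ be a large integer, to be fixed in terms of $d$. Until it is fixed, the constants $C$ do not depend on $p$. Put $\ell=2X+p$ and $I=q^{2X}$.

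A \emph{state} is a pair $\xi=(a,\pm)$, with \emph{age} $1\le a<q^X$. Write $k=k(a)=\lfloor\log_qa\rfloor$. Let $\xi^+$ be obtained by adding one to the age. For an integer $s$, let $\xi^s$ be obtained by adding $\pm s$, modulo $q^k$, to the last $k$ base-$q$ digits of $a$, and then reversing the sign. The map $\xi\mapsto\xi^s$ is an involution without fixed points, and it preserves $k$ and the leading digit. In particular it changes the age by a factor of at most two. No sequence of the two operations takes an age below half of its initial value.

Cut words over $\{0,\dots,q-1\}$ into \emph{blocks} of length $\ell$. Given a block, let $s$ be the number spelled by its first $X$ letters, and $z_k$ the number spelled by its last $k+p$ letters. These two groups of letters are disjoint.

The \emph{core} has a vertex $(\xi,w)$, at \emph{level} $|w|$, for every state $\xi$ and every word with $|w|<I\ell$. For each letter $e$, this vertex has one edge:
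\begin{itemize}
\item to the child $(\xi,we)$, if $we$ does not complete a block;
\item to the child $(\xi^+,we)$, if $we$ completes a block with $z_k\ne0$;
\item to $(\xi^s,w)$, if $we$ completes a block with $z_k=0$.
\end{itemize}
Edges of the third type are the cross edges. A child of age $q^X$ or level $I\ell$ is an exit.

Core vertices without a parent are called \emph{sources}. They occur at the levels $i\ell$ with $0\le i<I$, and their numbers are
\[
 O_0=2(q^X-1),\qquad O_i=\omega q^{i\ell}\quad(i\ge1),
 \qquad \omega=2+2\sum_{a=1}^{q^X-2}q^{-k(a)-p}.
\]
We supply their parents from a second tree, the \emph{feeder}. Let $\ell_0$ be the least integer with $q^{\ell_0}\ge8(O_0+I\omega)$. Take a complete $q$-ary tree with its root at level $-\ell_0$ and its leaves, which are exits, at level $I\ell$. For $i=0,\dots,I-1$ in turn, select $O_i$ of the remaining vertices at level $i\ell$. Delete them and their descendants, and put the sources of that level in their places.

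The fractions $\rho_i=O_iq^{-\ell_0-i\ell}$ have sum at most $1/8$, so at least $7/8$ of every level remains. We may therefore select the vertices so that, in the lexicographic order of the remaining vertices, they are at least $1/(2\rho_i)\ge4$ places apart. The root of the feeder is the root of $\mathcal G_X$. Property (a) is clear for large $X$.

\subsubsection*{Passage through a block}
Suppose that the NBRW arrives from above at the top of a block, in state $\xi$. It descends, and takes a cross edge with probability $q^{-k-p}$. After crossing, it climbs some number $b\ge0$ of steps. Call the crossing \emph{wild} if $b\ge k+p$. The probability of a wild crossing in this block is $q^{-2(k+p)}$.

If the crossing is not wild, the walk turns down along a nonzero letter. It completes a block with the same $s$ and with $q^b\le z_k<q^{b+1}$, and so does not cross again. Thus every block with $z_k\ne0$ can be completed in exactly two non-wild ways:
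\begin{itemize}
\item the \emph{straight} passage, with delay $0$ and new state $\xi^+$;
\item the \emph{crossed} passage, with delay $2\lfloor\log_qz_k\rfloor+1$ and new state $(\xi^s)^+$.
\end{itemize}
Here a passage of delay $D$ has length $\ell+D$ and probability $q^{-\ell-D}$.

Now start a nonbacktracking walk at a core vertex $u$ of age $a(u)$, forbidding only that its first step go to the parent. A path $\gamma$ then has probability $q^{-|\gamma|}$. Number the blocks so that $u$ lies in block $0$. Let $a_i$ and $D_i$ be the age and the accumulated delay at the top of block $i$; an exit counts as the top of a block. Call a path from $u$ to an exit \emph{good} if it does not cross in blocks $0,1,2$, has no wild crossing, and satisfies
\begin{equation}\label{eq:budget}
 q^{D_i}\le256\,\bigl(a_i/a(u)\bigr)^{1/4}\qquad\text{for all }i\ge1 .
\end{equation}

\begin{lemma}\label{lem:good}
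For large $p$, the good paths from $u$ have total probability at least $1/4$. From the top of any block, the probability of a wild crossing before an exit is at most $Cq^{-2p}$.
\end{lemma}

\begin{proof}
Let $Z_i=q^{D_i/4}a_i^{-1/16}$, replaced by zero after a wild crossing and stopped at an exit. A straight passage multiplies $Z_i$ by at most $1-1/(32a_i)$. A crossed passage with climb $b$ has probability at most $q^{-k-p-b}$ and multiplies $Z_i$ by at most $2q^{(2b+1)/4}$. Since $q^{-k}\le q/a_i$, for large $p$ and before the exit,
\[
 \mathbb E[Z_{i+1}\mid\text{past}]
 \le\left(1-\frac1{32a_i}+\frac{Cq^{-p}}{a_i}\right)Z_i
 \le\left(1-\frac1{64a_i}\right)Z_i .
\]
Starting from the top of a block with delay zero, we deduce that $\mathbb E\sum_iZ_i/a_i\le64$, the sum being over the blocks entered. Before a wild crossing, $Z_i/a_i\ge a_i^{-2}$. A wild crossing in block $i$ has conditional probability at most $q^{2-2p}a_i^{-2}$. This proves the second claim.

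With probability at least $1/2$ there is no crossing in block $0$, and then $Z_1\le a(u)^{-1/16}$. Given this, the maximal inequality shows that $\sup_iZ_i\le4a(u)^{-1/16}$ with probability at least $3/4$. That inequality is \eqref{eq:budget}. Wild crossings and crossings in blocks $1,2$ have total probability at most $Cq^{-p}$.
\end{proof}

A \emph{rival} of a good path $\gamma$ from $u$ is a good path $\gamma'\ne\gamma$ with the same exit and the same length, starting at a core vertex $u'$ with $a(u')\le a(u)$.

\begin{lemma}\label{lem:rival}
The good paths from $u$ that have a rival have total probability at most $Cq^{-p}$.
\end{lemma}

\begin{proof}
Let $\gamma'$ be a rival of $\gamma$. Number the blocks from $u$, and use primes for quantities attached to $\gamma'$. By \eqref{eq:budget}, both total delays are at most $8+X/4\le\ell$. Since the lengths agree, $u'$ lies in block $-1$, $0$ or $1$. So neither path crosses before the top of block $2$. If the exit were reached by then, the two paths would coincide. Otherwise they have states $\xi_i,\xi_i'$ at the tops of the blocks $i\ge2$, and
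\[
 a_2=a(u)+2,\qquad a_2'\le a(u')+3\le\min\{4a(u'),\,a_2+1\}.
\]

Both paths complete the same blocks, namely those of the word of the exit. The signs of the states record which passages are crossed. If $\xi_i=\xi_i'$ for all $i\ge2$, the paths would agree from the top of block $2$ onward. They would then agree before it too, since both descend to that vertex in the same number of steps. Hence there is a last $i\ge2$ with $\xi_i\ne\xi_i'$. In block $i$ exactly one path crosses, and $\xi_i'=\xi_i^s$. Afterwards the paths agree. In particular, $\gamma'$ is determined by $\gamma$, by $\xi_2'$ and $i$, and by its passages through blocks $2,\dots,i$.

A \emph{joint move} from a pair of states $(\xi,\xi')$ consists of a block and one non-wild passage completing it from each state. Give it weight $q^{-\ell-D-D'}$, where $D$ and $D'$ are the two delays. Let $Q$ be the nonnegative matrix on pairs of states that these weights define, and put $\phi(\xi,\xi')=(aa')^{-1/4}$.

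The moves in which both passages are straight have total weight at most one. They multiply $\phi$ by at most $1-\frac1{16}(\frac1a+\frac1{a'})$. The moves in which the first passage is crossed have total weight at most $2q^{-k(a)-p}$, and similarly for the second passage. These multiply $\phi$ by at most two. For large $p$, it follows that $Q\phi\le\phi-\phi/(32a)$, and hence
\begin{equation}\label{eq:green}
 \sum_{i\ge0}Q^i(\phi/a)\le32\phi .
\end{equation}

A joint move that merges two distinct states needs a prescribed value of $s$ modulo $q^k$, and one crossing. Such moves have total weight at most $2q^{-2k-p}\le Cq^{-p}a^{-2}$. They exist only when $a/2\le a'\le2a$.

We now sum $q^{-|\gamma|}$ over all pairs $(\gamma,\gamma')$. The parts of $\gamma$ before block $2$ and after block $i$ contribute a factor of at most one. For the middle part, condition \eqref{eq:budget} for $\gamma'$ gives
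\[
 1\le C(a_i/a_2')^{1/4}q^{-D_{i+1}'} .
\]
Inserting this inequality turns the probability of the middle part into the product of the weights of its joint moves, times $C(a_i/a_2')^{1/4}$. Since $a_i\ge a_2/2$, this last factor and the merging move together contribute at most
\[
 Cq^{-p}a_i^{-7/4}(a_2')^{-1/4}\le Cq^{-p}(a_2a_2')^{-1/4}\,\frac{\phi(\xi_i,\xi_i')}{a_i}.
\]
Sum over $i$ and the earlier joint moves by \eqref{eq:green}, and then over $\xi_2'$. The total is at most
\[
 Cq^{-p}\sum_{a_2'\le a_2+1}(a_2a_2')^{-1/2}\le Cq^{-p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gadget}]
Fix $p$ so large that Lemmas~\ref{lem:good} and~\ref{lem:rival} hold, with both error probabilities at most $1/8$.

From each core vertex, the good paths without a rival have total probability at least $1/8$. All these paths together form a separated family. Indeed, of two good paths with the same exit and length, one is a rival of the other. By \eqref{eq:separated}, $\capa(S)\ge|S|/16$ for $S$ in the core.

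From a feeder vertex, descend at random. By the spacing of the sources, at the next level of the form $i\ell$ the descent hits a source with probability at most $1/2$. At each later such level, the conditional probability is at most $2\rho_i+q^{-\ell}$. These later probabilities sum to at most $1/4+Iq^{-\ell}\le1/2$. So the descent stays in the feeder with probability at least $1/4$. Descending paths form a separated family, and thus $\capa(S)\ge|S|/8$ for $S$ in the feeder. Since $\capa$ is monotone, (b) follows.

For (c), the entering walk descends directly to each source at level $i\ell$ with probability $q^{-\ell_0-i\ell}$. At each level $i\ell$ with $1\le i\le I/2$, at least $\delta Xq^{i\ell}$ sources have age less than $q^{\lceil X/2\rceil}$. Since $q^{\ell_0}\le CIX$, the walk reaches one of these with probability at least $\delta$.

Follow its states from there, ignoring wildness and the bound on the number of blocks for the moment. For each $k$ with $\lceil X/2\rceil\le k<X$, the age reaches $q^k$. Whatever the past, it then goes on to $q^{k+1}$ without crossing with probability at most $\exp(-q^{-p})$. The number of crossings therefore dominates a binomial variable with mean at least $2\delta X$. For large $X$ it is at least $\delta X$ with probability at least $3/4$. A wild crossing has probability at most $1/8$. Finally, suppose that the walk reaches level $I\ell$ first. Then it has passed through at least $I/2$ blocks, and has crossed in every run of $q^X$ of them. This gives more than $X$ crossings.
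\end{proof}

\subsection{Connecting the gadgets}
If gadgets were simply placed in series, the losses of growth would multiply. We avoid this by offering, after every gadget, a rarely used route with perfect growth.

Fix integers $\kappa\ge3$ and $r\ge1$. A \emph{cell} is the following piece. Take a complete $q$-ary tree of depth $\kappa$; its non-leaf vertices form the \emph{hub}, and its top vertex is the \emph{apex}. Join the apex to the root of a complete $q$-ary tree of depth $r$, called the \emph{bypass}. Remove one leaf of the first tree, so that its edge becomes the entry edge and its parent becomes the root of the cell. Identify each other leaf with the root of a copy of $\mathcal G_X$. The exits of the cell are those of the gadgets, together with the leaves of the bypass.

Start with one cell, and attach a further gadget along its entry edge. Let $x$ be the root of this cell. Identify every exit with the root of a new cell, the edge to the exit serving as the entry edge, and repeat indefinitely. The result is an infinite $d$-regular graph $\mathcal T$. Each cross edge of $\mathcal T$ joins two vertices at equal distance from $x$.

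\begin{lemma}\label{lem:infinite}
Every finite $S\subseteq\mathcal T$ has at least $|S|/(d+1)$ boundary edges, and
\[
 |B_{\mathcal T}(S,t)|\ge\delta q^{-\kappa}|S|q^t\qquad(0\le t\le r).
\]
\end{lemma}

\begin{proof}
Deleting the cross edges leaves a tree of minimum degree at least two, with no two adjacent vertices of degree two. Consider a finite connected subset of this tree with $s$ vertices of degree at least three. It has at least $s+2$ boundary edges and at most $1+(d+1)s$ vertices. This proves the first claim.

Within a cell, $\capa(S)\ge\delta|S|$ for all $S$. In the gadgets this is Proposition~\ref{prop:gadget}(b), and in the bypass it follows from \eqref{eq:separated} with descending paths. For $S$ in the hub, descending paths show in the same way that $\sum_yq^{-\dist(S,y)}\ge|S|/4$, where $y$ runs over the roots of the gadgets. Then apply (b) to each root.

The second claim is trivial for $t\le\kappa$, so let $t'=t-\kappa\ge1$. Fix a cell, and let $S'$ be the part of $S$ among its non-exit vertices. Let $t_y$ be the distance in the cell from $S'$ to an exit $y$. If $t_y\le t'$, then the bypass of the cell rooted at $y$ contains at least $q^{t'-t_y}$ vertices of $B(S',t)$. The remaining exits are leaves of a breadth-first forest grown from $S'$ in the cell. Hence $\sum_{t_y>t'}q^{t'-t_y}$ is at most the number of vertices at depth $t'$ in that forest. We have found $q^{t'}\capa(S')$ vertices of $B(S,t)$ in the cell and its children. On summing over cells, each vertex is counted at most three times.
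\end{proof}

\subsection{Passing to a finite graph}
We use the following theorem of Huang and Yau \cite{HY}. For fixed $d\ge3$ there is $\delta>0$ such that, with probability tending to one, all nontrivial adjacency eigenvalues of a uniformly random simple $d$-regular graph on $N$ vertices have modulus at most $2\sqrt q+N^{-\delta}$.

\begin{lemma}\label{lem:plant}
Let $N$ be large and $h=\lfloor\frac1{20}\log_qN\rfloor$. There is an absolute $\gamma_d$-expander $G$ on $n\in[N,2N]$ vertices that contains $B_{\mathcal T}(x,h)$ as an induced subgraph and is a $(\delta_1q^{-\kappa},r)$-expander. The constants $\gamma_d,\delta_1>0$ and the threshold for $N$ depend only on $d$.
\end{lemma}

\begin{proof}
We will have $n=(1+o(1))N$, so we may take $N$ even. Let $H$ be a graph on $N$ vertices given by the theorem above, and put $R=\lceil\log_qN\rceil$. By \eqref{eq:F}, we have $F_t(d)\ge q^t$, and $\|F_t(A_H)\Pi\|_{2\to2}\le3q^{t/2}$ for $t\le R$. Let $M\le CN^{1/20}$ be the number of edges of $\mathcal T$ leaving $B_{\mathcal T}(x,h)$.

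Choose independent uniform vertices $z_1,\dots,z_M$ of $H$, and put $g_{i,t}=q^{-t/2}F_t(A_H)\Pi\mathbf1_{\{z_i\}}$ for $t\le R$. For $i\ne i'$, the number $\langle g_{i,t},g_{i',t'}\rangle$ is a uniformly random entry of a matrix of norm at most $9$. Its mean square is therefore at most $81/N$. Since $M^2R^2/N$ and $M^2/\sqrt N$ tend to zero, we can fix the $z_i$ so that all these squares sum to at most one, and all pairwise distances are at least $\frac12\log_qN$.

Given a set $J$ of indices and radii $t_i\le R$, consider $f=\sum_{i\in J}F_{t_i}(A_H)\mathbf1_{\{z_i\}}$ and $\Sigma=\sum_{i\in J}q^{t_i}$. Then $\sum_yf(y)\ge\Sigma$ and $\|\Pi f\|_2^2\le10\Sigma$. As in \cite[Section~2.1]{Alt}, Cauchy--Schwarz shows that the support of $f$ has at least $(1/N+10/\Sigma)^{-1}$ points. The same reasoning applies to $F_t(A_H)\mathbf1_S$. Thus
\begin{equation}\label{eq:host}
 \Bigl|\bigcup_{i\in J}B_H(z_i,t_i)\Bigr|\ge\delta\min\Bigl\{N,\sum_{i\in J}q^{t_i}\Bigr\},
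 \qquad
 |B_H(S,t)|\ge\delta\min\{N,|S|q^t\}.
\end{equation}
Larger radii may be reduced to $R$ without changing the right-hand sides.

Subdivide one edge at each $z_i$ by a new vertex $y_i$. Take $d-2$ copies of $B_{\mathcal T}(x,h)$, and redirect the $i$th outgoing edge of every copy to $y_i$. The resulting graph $G$ is simple, connected and $d$-regular. A geodesic of $H$ of length at most $R$ uses a bounded number of subdivided edges. So \eqref{eq:host} remains true in $G$ after adding a constant to the radii.

\emph{Spectral gap.} Let $|S|\le n/2$. Let $S_1$ be the part of $S$ in the copies, and $S_2$ the rest. By Lemma~\ref{lem:infinite}, $S$ has at least $|S_1|/(d+1)-d|S_2|$ boundary edges. By the expansion of the subdivided graph $H$, it also has at least $\delta|S_2|$. Cheeger's inequality gives $1-\lambda_2\ge\delta$.

A unit eigenvector $f$ for $\lambda_n$ satisfies $\sum_{yz\in E}(f(y)+f(z))^2=d\eta$. By the gap just proved, $|f|$ is within $C\sqrt\eta$ of a constant in $\ell^2$. So the $o(n)$ vertices outside $H$ or on subdivided edges carry at most $C\eta+o(1)$ of $\|f\|_2^2$. Restricting $f$ to $H$, and using the bound on the least eigenvalue of $H$, we get $\delta(1-C\eta-o(1))\le C\eta+o(1)$. Hence $\eta\ge\delta$.

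\emph{Growth.} At least $|S|/d$ vertices of any set $S$ lie in $H$, or among the $y_i$, or in a single copy. In the first two cases we apply \eqref{eq:host}. If $S$ lies in one copy, let $t_i$ be the distance from $S$ to $y_i$ through that copy. Splitting paths of $\mathcal T$ where they first leave the ball gives
\[
 |B_{\mathcal T}(S,t)|\le|B_G(S,t)|+3\sum_{i:\,t_i\le t}q^{t-t_i}.
\]
Lemma~\ref{lem:infinite} and \eqref{eq:host} now show, in all cases, that
\[
 |B_G(S,t+C)|\ge\delta\min\{n,\,q^{-\kappa}|S|q^t\}\qquad(0\le t\le r).
\]
By the spectral gap, any $\delta n$ vertices grow to $3n/4$ within a bounded number of further steps. The bounded shift of the radius is absorbed into $\delta_1$.
\end{proof}

\subsection{Accumulating the delay}

\begin{proof}[Proof of Proposition~\ref{prop:delay}]
Put $\Lambda=\log_qN$ and $\rho=\min\{r,\Lambda\}$. If $r>\Lambda$, replace $r$ by $\lceil3\Lambda\rceil$. Then $cq^r\ge2N$, so growth up to this radius implies growth at all radii.

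Let $\kappa$ be the largest integer with $\delta_1q^{-\kappa}\ge c$, and let $X$ be the largest integer with $q^{\kappa+3X}\le\rho$. Take $G$ and $h$ from Lemma~\ref{lem:plant}. For a small constant $\eps_0=\eps_0(d)$, put
\[
 J=\lfloor\eps_0hq^\kappa/\rho\rfloor .
\]
Taking $c_d$ small and $m_d$ large makes $\kappa$, $X$ and $J$ larger than any prescribed constants. Moreover, $\rho q^{-\kappa}$ is comparable to $m$, so $JX$ is comparable to $W$.

Run the NBRW on $\mathcal T$ from $x$. A \emph{visit} is a maximal time interval spent in a hub. Let $t_J$ be the time at which visit $J+1$ begins. It is almost surely finite, since the walk can leave any piece along tree edges. Each of the following events has probability at least $0.9$.
\begin{enumerate}
\item At most $10Jq^{-\kappa}$ of the first $J$ visits end by stepping from the apex into its bypass. Indeed, each visit does so with conditional probability at most $q^{-\kappa}$.
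\item Those of the first $J$ visits that do not begin at the apex have total duration at most $CJ$. Indeed, such a visit consists of a geometric climb followed by a descent.
\item The walk uses at least $\delta JX$ cross edges before time $t_J$. Indeed, whatever the past, a visit ends at the root of a gadget with probability at least $d^{-3}$, and then Proposition~\ref{prop:gadget}(c) applies. So the number of visits followed by $\delta X$ crossings dominates a binomial variable with mean at least $\delta J$.
\end{enumerate}

Assume that all three events occur. We bound the distance from $x$ up to time $t_J$. A stay in a gadget increases it by at most $q^{3X}+1$, and $Jq^{3X}\le\eps_0h$. A stay in a bypass that is entered from a leaf does not increase it. Each step from an apex into its bypass accounts for an increase of at most $r+\kappa+2\le Cr$; this includes the visit that begins at the apex if the walk comes back. There are at most $10\eps_0h/\rho$ such steps. If $r>\Lambda$ this number is less than one, and otherwise $r=\rho$. Hence, for small $\eps_0$,
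\[
 \dist(x,Y_t)\le C\eps_0h\le h/2\qquad(t\le t_J).
\]

Every cross edge adds one to the delay. If $t_J\le h$, the delay at time $h$ is therefore at least $\delta JX$. If $t_J>h$, it is at least $h/2\ge JX/2$. Up to time $h$ the walks on $G$ and $\mathcal T$ coincide, and their distance from $x$ is no larger in $G$. As the delay never decreases, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $G$, $x$ and $\delta$ from Proposition~\ref{prop:delay}, and recall that $\log L\le W\le L$. For $L/2\le j\le L+\delta W/2$,
\[
 \Delta_\NB(j)\ge\tfrac12-3q^{-\delta W/2}=\tfrac12-o(1).
\]
This proves the nonbacktracking bound. For the other two walks, evaluate \eqref{eq:mixture} on $B(x,L_*)$ to obtain
\begin{equation}\label{eq:twoterms}
 \Delta(t)\ge\tfrac12\Pr(R_t\le L_*)+\tfrac12\Pr(R_t\le L_*+\delta W)-\frac3{\sqrt L}.
\end{equation}
Let $B$ be large in terms of $d$ and $\eps$. If $W\ge B\sqrt L$, take $t=\lfloor t_*(\eps)+\delta W/(2v)\rfloor$. By Lemma~\ref{lem:BE}, the second probability is at least $\frac12+\eps$, so $\Delta(t)>\eps$. If $W<B\sqrt L$, take $t=\lfloor t_*(\eps)+\beta W\rfloor$ with $0<\beta\le1$. Then \eqref{eq:radial} bounds the right side of \eqref{eq:twoterms} below by
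\[
 \eps+\frac{(\delta_\eps-C\beta)W-C_\eps}{\sqrt L},
\]
which exceeds $\eps$ for small $\beta$ and large $N$.

Finally, suppose that $r=\infty$ and that $c\log_qN$ is fixed. Then $W$ is proportional to $L$, so $t_\mix(1/4)\ge(1+\beta)L/v$ for some fixed $\beta>0$. Apply Proposition~\ref{prop:hit} with radius $\lceil BL\rceil$, where now the constant $B$ is so large that $\nu\le\min\{1/2,\beta/7\}$. For $j\ge(1+4\nu)L$ we have $(1-\nu)j\ge(1+\nu)L$, and so
\[
 \psi(j)\le c^{-\theta}q^{-\theta\nu L}=q^{-4/B}+o(1).
\]
Lemma~\ref{lem:hitmix}, with $s=\lceil\sqrt L\rceil$, gives the same bound for $\Delta_\NB(j)$ when $j\ge(1+5\nu)L$. By \eqref{eq:mixture}, it follows that $t_\mix(\eps')\le(1+6\nu)L/v$ for any fixed $\eps'\in(q^{-4/B},1)$. The ratio $t_\mix(1/4)/t_\mix(\eps')$ thus stays bounded away from one, and there is no cutoff.
\end{proof}

\appendix

\section{Comparison with spectral expansion}

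The argument through Cheeger's inequality in \cite{Alt} gives a spectral gap of order $c^2$. Proposition~\ref{prop:NB} needs a gap of order $c$. We obtain it from a capacity estimate and the classical truncation argument of Maz'ya \cite{Maz}.

\begin{lemma}\label{lem:gap}
Every $(c,r)$-expander with $cr\ge2$ satisfies $1-\lambda_2\ge\delta c$.
\end{lemma}

\begin{proof}
Write $\mathcal E(f)=\sum_{yz\in E}(f(y)-f(z))^2$. Let $\emptyset\ne S\subseteq S'$, with $|S|\le n/2$ and $|S'|\le\frac54|S|$. We first show that if $f=a$ on $S$ and $f=b$ outside $S'$, then
\begin{equation}\label{eq:capacity}
 \mathcal E(f)\ge\delta c|S|(a-b)^2 .
\end{equation}
Let $R$ be the least integer with $cq^R\ge3/2$. Then $R\le r$, so $B(S,R)\setminus S'$ has at least $|S|/4$ vertices. Fix a breadth-first forest rooted at $S$. Let $w(e)$ be the probability that the edge $e$ lies on the forest path to a uniform vertex of $B(S,R)\setminus S'$. At depth $t\ge1$, these weights sum to at most one, and each is at most $12q^{R-t}/|S|$. Hence $\sum_ew(e)^2\le C/(c|S|)$. Since $|a-b|\le\sum_{yz\in E}w(yz)|f(y)-f(z)|$, Cauchy--Schwarz gives \eqref{eq:capacity}.

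Let $g$ be the positive part of an eigenvector for $\lambda_2$, with the sign chosen so that $g$ is supported on at most $n/2$ vertices. Then $Pg\ge\lambda_2g$ on the support, so $\mathcal E(g)\le d(1-\lambda_2)\|g\|_2^2$. Order the vertices by decreasing value of $g$. Put $n_0=1$ and $n_{k+1}=\lfloor5n_k/4\rfloor+1$. Let $g_k$ be the $n_k$th value of $g$, with $g_k=0$ when $n_k>n/2$.

For $n_k\le n/2$, apply \eqref{eq:capacity} to the truncation of $g$ to $[g_{k+1},g_k]$, taking for $S$ and $S'$ the first $n_k$ and the first $n_{k+1}-1$ vertices. The energies of these truncations sum to at most $\mathcal E(g)$. Therefore
\[
 \mathcal E(g)\ge\delta c\sum_kn_k(g_k-g_{k+1})^2 .
\]
Since $\sum_kn_kg_{k+1}^2\le\frac45\sum_kn_kg_k^2$, the triangle inequality bounds the last sum below by $\delta\sum_kn_kg_k^2$. Finally, $\|g\|_2^2\le\sum_k(n_{k+1}-n_k)g_k^2\le2\sum_kn_kg_k^2$.
\end{proof}

\end{document}
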